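\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\bo}{\mathfrak b}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\negr}{neg}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\title{Exact vanishing bounds for the $A_\infty$-structures\\ on extension algebras of Verma modules}
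\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In 1981 Gabber and Joseph related the extensions between Verma modules to the $R$-polynomials \cite{GJ}. Boe later showed that these polynomials do not always give the dimensions \cite{Boe92}. For parabolic Verma modules of Hermitian symmetric pairs the dimensions were found by Shelton \cite{Sh}. Let $\g$ be a complex reductive Lie algebra, let $\p\neq\g$ be a parabolic subalgebra, and let $M$ be the sum of the parabolic Verma modules $M(\la)$ in the principal block $\cO^\p_0$. The algebra $E=\Ext(M,M)$ carries higher multiplications $m_l$, which make it a minimal model for the derived category of the block. We ask how many of them are needed.

Klamt \cite{Kl}, see also \cite{KS}, treated $\g=\gl_{m+n}$ with Levi component $\gl_m\oplus\gl_n$. Her main theorem gives a minimal model with $m_l=0$ for $l>n^2+2$. For $n=1$ and $n=2$ she constructed models which stop at $m_2$ and $m_3$. Mak and Smith proved her conjecture that $E$ is in general not formal \cite{MS}. Eberhardt and Stroppel described $E$ by means of open Richardson varieties \cite{EbS}.

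We extend the vanishing theorem to every $\g$ and $\p$. We then find the exact bound for the ordinary category $\cO$ in all types, and for all Hermitian symmetric pairs. The answer is expressed through the Koszul grading. Write $\ell$ for the length of a weight. A class in $\Ext^k(M(\la),M(\mu)\sh{k-f})$ has \emph{excess}
\[
 e=\tfrac12\big(\ell(\la)-\ell(\mu)-f-k\big).
\]
This is a non-negative integer. The classes of excess zero are the \emph{expected} extensions of Ko and Mazorchuk \cite{KM}. Let $h=h(\g,\p)$ be the largest excess of a non-zero class. Call a minimal model \emph{graded} if it respects the Koszul grading. Such models always exist.

The \textbf{vanishing theorem for all parabolics} (Theorem \ref{thm:general}) says that $m_l=0$ for $l>h+2$ in every graded minimal model. Moreover $2h$ is smaller than the maximal length of a shortest double coset representative for the Weyl group of $\p$. If $\p\subset\gl_{m+n}$ has first or last Levi block $\gl_m$, and arbitrary other blocks, this gives $m_l=0$ for $l>(n^2+3)/2$.

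Our main result is the \textbf{exact bound for category $\cO$} (Theorem \ref{thm:borel}). Let $\p$ be a Borel subalgebra. In every graded minimal model, the classes of excess $e$ are spanned by the values of $m_{e+2}$ on expected classes, and
\[
 m_l\neq0\quad\Longleftrightarrow\quad 2\le l\le h+2 .
\]
For classical $\g$ of rank $n$, the number $h$ is half the number of positive roots, up to $O(n^{3/2})$. For $\gl_n$ we obtain
\[
 \frac{n^2}4-2n^{3/2}\ \le\ h\ \le\ \frac{n^2+n}4-\frac{\sqrt2}3\,n^{3/2}.
\]
The key step is Theorem \ref{thm:factor}: every extension between Verma modules factors through a module with a Verma flag whose subquotients are all generated in the same degree.

The \textbf{exact bound for Hermitian symmetric pairs} (Theorem \ref{thm:herm}) says that $m_{h+2}\neq0$ in every minimal model of such a pair, graded or not. The values are as follows.
\[
\begin{array}{l|c|c|c}
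 (\g,\text{ Levi component}) & r & c & h+2=c\binom r2+2\\[2pt]\hline
 (A_{m+n-1},A_{m-1}\times A_{n-1}) & \min(m,n) & 1 & \binom r2+2\\
 (D_n,A_{n-1}) & \lfloor n/2\rfloor & 2 & r(r-1)+2\\
 (D_n,D_{n-1}) & 2 & n-2 & n\\
 (E_6,D_5) & 2 & 3 & 5\\
 (E_7,E_6) & 3 & 4 & 14
\end{array}
\]
The pairs $(B_n,B_{n-1})$ and $(C_n,A_{n-1})$ have the same bounds as $(A_{2n-1},A_{2n-2})$ and $(D_{n+1},A_n)$. For a general parabolic subalgebra we prove only the upper bound.

\medskip
\noindent\textbf{Structure of the paper:} Part I concerns the extensions themselves. Section \ref{sec:O} fixes notation and bounds the excess, and Section \ref{sec:factor} proves the factorization theorem. Section \ref{sec:special} treats the Hermitian pairs and the Borel case. Part II recalls minimal models in Section \ref{sec:models}, proves the three theorems in Section \ref{sec:main}, and ends with open problems. The root computations are in the Appendix.

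\part{Algebra structure}

\section{The category $\cO^\p$ and its $\Ext$-algebra}\label{sec:O}

\subsection{Notation}

Let $W$ be the Weyl group and $W^\p$ the set of shortest representatives for $W_\p\backslash W$. The highest weights in $\cO^\p_0$ are $\la_0.x=x\cdot0$ for $x\in W^\p$. They form a poset $\La$ with largest element $\la_0$, and we put $\ell(\la_0.x)=\ell(x)$. We let $W$ act on $\La=W_\p\backslash W$ from the right. So a simple reflection $s$ raises, lowers or fixes a weight.

Let $A$ be the Koszul algebra of $\cO_0^\p$ \cite{BGS}, and let $\D$ be the bounded derived category of finite dimensional graded $A$-modules. The shift $\sh1$ raises degrees. We write $L(\la)$, $M(\la)$, $\nabla(\la)$, $T(\la)$ for the simple, Verma, dual Verma and tilting modules, each with $L(\la)$ in degree zero. Morphisms are composed from left to right. The algebra $A$ is balanced, so by \cite[Theorem 1, Lemma 2 and \S4]{Ma} we have:
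\begin{itemize}
\item[(F1)] $\Hom_\D(M(\la),L(\mu)\sh j[i])$ and $\Hom_\D(L(\la),\nabla(\mu)\sh j[i])$ vanish unless $i=j$.
\item[(F2)] $M(\la)$ has a finite coresolution whose $i$th term is a sum of modules $T(\mu)\sh{-i}$ with $\mu\le\la$. The Verma subquotients of $T(\la)$ have the form $M(\mu)\sh j$ with $\mu\le\la$ and $j\le0$.
\end{itemize}

\begin{Def}
A class in $\Hom_\D(M(\la),M(\mu)\sh{k-f}[k])$ has \emph{type} $(f,k)$. Its \emph{excess} $e$ and its \emph{defect} $d$ are given by
\[
 d=\ell(\la)-\ell(\mu)-k=f+2e .
\]
We denote the space of these classes by $E^f_e(\la,\mu)$. The sum over all $f$ is $E_e(\la,\mu)$, and the sum over all $f,\la,\mu$ is $E_e$.
\end{Def}

The defect does not involve the Koszul grading. It is the quantity used in Klamt's proof of her vanishing theorem. Put
\[
 \Delta(\la)=M(\la)\sh{-\ell(\la)}[-\ell(\la)],\qquad X(f,e)=X\sh{-2f-2e}[-f-2e].
\]
Then $E^f_e(\la,\mu)=\Hom_\D(\Delta(\la),\Delta(\mu)(f,e))$ and $X[1]=X(1,-1)$.

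Let $K$ be a set of simple roots and $\Omega\subset\La$ an orbit of the parabolic subgroup $W_K$. The stabilizer of the largest element of $\Omega$ defines a parabolic subalgebra $\p'$ of the Levi subalgebra $\g'$ belonging to $K$. The weight poset of $(\g',\p')$ is $\Omega$. The following reduction is standard.

\begin{Lemma}\label{lem:levi}
There is a fully faithful triangulated functor from the category $\D'$ of $(\g',\p')$ to $\D$. It commutes with $\sh1$ and sends $M'(\la)$ to $M(\la)$ for $\la\in\Omega$.
\end{Lemma}
\begin{proof}
Realize $\cO_0^\p$ by perverse sheaves on $G/P$ \cite[\S3.5]{BGS}. The Schubert cells indexed by $\Omega$ form a locally closed subvariety, which is a bundle of affine spaces over $G'/P'$. So the algebra of $(\g',\p')$ is the quasi-hereditary subquotient of $A$ belonging to $\Omega$, and its derived category embeds into that of $A$. The subquotient inherits (F1) and is therefore Koszul \cite{ADL}. Koszul gradings are unique \cite[\S2.5]{BGS}, so the gradings agree.
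\end{proof}

\subsection{Shuffling functors}

Let $\theta_s$ be graded translation through the $s$-wall \cite{St03}. It kills $M(\mu)$ if $\mu.s=\mu$. If $\mu.s<\mu$, there is an exact sequence
\begin{equation}\label{eq:theta}
 0\to M(\mu)\sh1\to\theta_sM(\mu)\to M(\mu.s)\to0,
\end{equation}
and $\theta_sM(\mu.s)\sh1\cong\theta_sM(\mu)$. The cone $C_s$ of the adjunction morphism $\theta_s\sh1\to\mathrm{Id}$ is an auto-equivalence of $\D$. Up to a shift it is the inverse of the derived shuffling functor, see \cite[Theorem 5.7]{MaS} and \cite[\S3.3]{St09}. We have
\begin{equation}\label{eq:shuffle}
 C_s\Delta(\la)\cong\Delta(\la.s)\qquad\text{if }\la.s\ge\la .
\end{equation}
The next lemma is a graded form of the recursions in \cite{GJ} and \cite{Sh}.

\begin{Lemma}\label{lem:rec}
\begin{enumerate}
\item[(a)] If $\la.s\ge\la$ and $\mu.s\ge\mu$, then $E^f_e(\la,\mu)\cong E^f_e(\la.s,\mu.s)$.
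\item[(b)] If $\la.s>\la$ and $\mu.s<\mu$, there is an exact sequence
\begin{multline*}
 E^{f-1}_e(\la.s,\mu.s)\to E^f_e(\la.s,\mu)\oplus E^{f-1}_e(\la.s,\mu)\to E^f_e(\la,\mu)\\
 \to E^f_{e-1}(\la.s,\mu.s)\to E^{f+1}_{e-1}(\la.s,\mu)\oplus E^f_{e-1}(\la.s,\mu).
\end{multline*}
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (a) follows from \eqref{eq:shuffle}. In (b), the adjunction morphism vanishes on the submodule $M(\mu)\sh2$ of $\theta_sM(\mu)\sh1$ for degree reasons. So \eqref{eq:theta} gives a triangle
\[
 \Delta(\mu)\oplus\Delta(\mu)(-1,0)\to C_s\Delta(\mu)\to\Delta(\mu.s)(0,-1)\to .
\]
Shift it by $(f,e)$ and take morphisms from $C_s\Delta(\la)\cong\Delta(\la.s)$.
\end{proof}

\subsection{Bounds for the excess}

Let $\kappa$ be the maximal length of an element which is shortest in its double coset in $W_\p\backslash W/W_\p$.

\begin{Prop}\label{prop:excess}
For a non-zero class, $f$ and $e$ are non-negative integers. We have $E_e\ne0$ for all $0\le e\le h$, and $2h\le\kappa-1$.
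\end{Prop}
\begin{proof}
The only classes starting in $\la_0$ are the multiples of the identity. Every other $\la$ is raised by some $s$. So the first assertion follows from Lemma \ref{lem:rec} by induction on $\ell(\la)$. Suppose that $e>0$ and $E_e(\la,\mu)\ne0$, with $\ell(\la)$ minimal. Then we are in case (b), and $E_{e-1}(\la.s,\mu.s)\neq0$. This proves the second assertion.

Now choose a pair with $E_h(\la,\mu)\ne0$, first with $\ell(\mu)$ minimal and then with $\ell(\la)$ minimal. Suppose that $\mu.s>\mu$. By (a) we must have $\la.s<\la$. Apply (b) to $(\la.s,\mu.s)$ with $e=h+1$. Since $E_{h+1}=0$, it embeds $E_h(\la,\mu)$ into two copies of $E_h(\la,\mu.s)$. This contradicts minimality, so $\mu=\la_0$.

By (a), no simple reflection of $W_\p$ raises $\la$. Hence $\la=\la_0.x$ with $x$ shortest in its double coset, and $2h\le\kappa-f-k$ for the type $(f,k)$ of some non-zero class in $E_h(\la,\la_0)$. Classes of type $(0,0)$ are multiples of identities, so $f+k\ge1$ if $h>0$. If $h=0$, use $\kappa\ge1$.
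\end{proof}

\section{Factorization of extensions}\label{sec:factor}

\begin{Theorem}[Factorization Theorem]\label{thm:factor}
Every class $\varphi$ of type $(f,k)$ from $M(\la)$ to $M(\mu)$ is a composition
\[
 M(\la)\sh{-k}[-k]\longrightarrow X\longrightarrow M(\mu)\sh{-f}
\]
in $\D$, where $X$ is a module filtered by unshifted Verma modules $M(\nu)$.
\end{Theorem}
\begin{proof}
Say that $Z\in\D$ \emph{contains $\nu$ in position $(i,j)$} if $\Hom_\D(Z,\nabla(\nu)\sh j[i])\ne0$. The Verma and dual Verma modules are dual exceptional sequences. So $Z$ is an iterated extension of the objects $M(\nu)\sh j[i]$ given by its positions. A module has only positions with $i\ge0$. An object is a module with a Verma flag if and only if all its positions have $i=0$.

Put $S=M(\la)\sh{-k}[-k]$. Call $Y$ \emph{admissible} if all its positions have $i=0$ and $j\le0$. For such $Y$ let $Y_{\ge0}$ be the submodule spanned by the non-negative degrees. Let $\beta(Y)$ be the least $\ell(\nu)$ such that a shift of $L(\nu)$ occurs in $Y/Y_{\ge0}$. If this quotient is zero, put $\beta(Y)=\infty$. In that case all positions of $Y$ are $(0,0)$.

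We may assume $\varphi\neq0$. Then $f\ge0$, so $M(\mu)\sh{-f}$ is admissible. Since $\La$ is finite, it is enough to prove the following claim and iterate it.

\emph{If $Y$ is admissible and $\beta=\beta(Y)<\infty$, there is a morphism $Y'\to Y$ with $Y'$ admissible and $\beta(Y')>\beta$, through which every morphism $S\to Y$ factors.}

\emph{Step 1: truncation of the grading.} Put $Z=Y_{\ge0}$ and $Q=Y/Z$. The composition factors of $Q$ lie in negative degrees. By (F1) we get $\Hom_\D(S,Q)=0$, so every morphism $S\to Y$ factors through $Z$. Again by (F1), the positions of $Q$ satisfy $j\le i-1$. The triangle $Q[-1]\to Z\to Y\to$ shows that
\begin{equation}\label{eq:pos}
 \text{all positions of $Z$ satisfy } i\ge0 \text{ and } j\le i.
\end{equation}
Let $\ell(\nu)\le\beta$. No composition factor of $Q$ has a weight greater than $\nu$, so $Q$ contains $\nu$ only with $i=0$. By the triangle and \eqref{eq:pos}, $Z$ contains $\nu$ only with $i=0$ and $j\le0$. The image of a non-zero map $Z\to\nabla(\nu)\sh j$ contains the socle, which lies in degree $j$. So $j\geq0$ as well, and
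\begin{equation}\label{eq:pos2}
 \text{$Z$ contains weights of length at most $\beta$ only in position $(0,0)$.}
\end{equation}

\emph{Step 2: truncation of a tilting complex.} The category $\D$ is the bounded homotopy category of graded tilting modules. Write $Z$ as an iterated extension according to its positions. Replace each Verma module by its coresolution from (F2) and form the cones. This gives a complex $T^\bullet\cong Z$ in which $T^{-i}$ is a sum of modules $T(\nu)\sh j$ with $j\le i$. By \eqref{eq:pos2}, we have $\ell(\nu)>\beta$ whenever $i>0$.

Let $Y'=T^{\ge0}$ be the subcomplex formed by the terms in non-negative degrees. There is a triangle
\[
 T^{<0}[-1]\to Y'\to Z\to T^{<0}.
\]
There are no higher extensions from Verma modules to tilting modules, and $k\ge0$. Hence $\Hom_\D(S,T^{<0})=0$, and every morphism $S\to Z$ factors through $Y'$.

By (F2) and the shape of $T^{\ge0}$, the positions of $Y'$ satisfy $j\le i\le0$. By the triangle they satisfy $i\ge0$. So $Y'$ is admissible. Finally, $T^{<0}$ contains no weight of length at most $\beta$. Therefore \eqref{eq:pos2} holds for $Y'$ too. Thus every Verma subquotient of $Y'$ generated in negative degree has a weight of length greater than $\beta$. This gives $\beta(Y')>\beta$.
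\end{proof}

\section{Special cases}\label{sec:special}

\subsection{Hermitian symmetric pairs}\label{sec:herm}

The graded block depends only on the Coxeter groups $W_\p\subset W$ \cite{So}. The flag varieties of $(C_n,C_{n-1})$ and $(B_n,A_{n-1})$ are, with their Schubert cells, those of $(A_{2n-1},A_{2n-2})$ and $(D_{n+1},A_n)$. So we may assume that the root system $\Phi$ is irreducible and simply laced, with $(\al,\al)=2$. Then $W_\p$ is the stabilizer of a minuscule weight $\omega$.

Identify $\la_0.x$ with $x^{-1}\omega$. Then $\La=W\omega$ carries the dominance order, and $\ell(\la)$ is the height of $\omega-\la$. We have $(\la,\al)\in\{0,\pm1\}$ and $\la.s_\al=\la-(\la,\al)\al$. Put
\[
 \delta(\la,\mu)=\tfrac12(\mu-\la,\mu-\la),\qquad \Phi(\la,\mu)=\{\al\in\Phi\mid(\mu-\la,\al)=2\}.
\]
Let $\negr(\la,\mu)$ be the number of negative roots in $\Phi(\la,\mu)$. The $W$-orbits on $\La\times\La$ are classified by $\delta\in\{0,\dots,r\}$, where $r$ is the rank of the pair \cite{RRS}. Define $c$ by $|\Phi(\la,\mu)|=2c+2$ for $\delta(\la,\mu)=2$; its value is irrelevant if $r=1$. This gives the values in the introduction. We abbreviate
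\[
 h_j=c\binom j2,\qquad q_j=h_j-h_{j-1}+1=c(j-1)+1.
\]

Suppose that $\mu-\la=\gamma_1+\dots+\gamma_\delta$ is a sum of orthogonal roots. These lie in $\Phi(\la,\mu)$. Two roots which both pair to $-1$ with $\la$ have non-negative inner product, because $\la$ is minuscule. So any other root of $\Phi(\la,\mu)$ pairs to $1$ with exactly two of the $\gamma_i$, and
\begin{equation}\label{eq:peirce}
 \Phi(\la,\mu)=\{\gamma_1,\dots,\gamma_\delta\}\sqcup\bigsqcup_{i<j}\Phi_{ij},\qquad
 \Phi_{ij}=\Phi(\la,\la+\gamma_i+\gamma_j)\setminus\{\gamma_i,\gamma_j\}.
\end{equation}
The set $\Phi_{ij}$ has $2c$ elements and is stable under $\beta\mapsto\gamma_i+\gamma_j-\beta$. If $\gamma_i$ and $\gamma_j$ are positive, it therefore contains at most $c$ negative roots.

\begin{Prop}\label{prop:hermbound}
Let $E^f_e(\la,\mu)\ne0$ and $\delta=\delta(\la,\mu)$. Then $f\le\delta$ and $e\le h_\delta-\negr(\la,\mu)$.
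\end{Prop}
\begin{proof}
We use induction on $\ell(\la)$, and show at the same time that $\mu-\la$ is a sum of $\delta$ orthogonal positive roots. The case $\la=\omega$ is clear. Otherwise choose a simple root $\al$ with $(\la,\al)=-1$, and apply Lemma \ref{lem:rec} with $s=s_\al$. Note that $\Phi(\la.s,\mu.s)=s\Phi(\la,\mu)$, and that $s$ changes the sign of no root except $\pm\al$.

In case (a) neither of $\pm\al$ lies in $\Phi(\la,\mu)$, so all assertions carry over from $(\la.s,\mu.s)$.

In case (b) we have $\al\in\Phi(\la,\mu)$. If $E^f_{e-1}(\la.s,\mu.s)\ne0$, the assertions follow from $\negr(\la.s,\mu.s)=\negr(\la,\mu)+1$ and $\al\notin\Phi(\la.s,\mu.s)$. Otherwise $E^f_e(\la+\al,\mu)$ or $E^{f-1}_e(\la+\al,\mu)$ is non-zero. Since $\delta(\la+\al,\mu)=\delta-1$, we get $f\le\delta$. By induction $\mu-\la-\al=\gamma_1+\dots+\gamma_{\delta-1}$ with orthogonal positive roots. These roots and $\al$ pair to $1$ with $\mu$, so $(\gamma_i,\al)\ge0$. As $(\mu-\la-\al,\al)=0$, they are orthogonal to $\gamma_\delta=\al$. Now \eqref{eq:peirce} gives
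\[
 \negr(\la,\mu)\le\negr(\la+\al,\mu)+c(\delta-1),
\]
and the bound on $e$ follows.
\end{proof}

The pair is of \emph{tube type} if $o=-\omega$ lies in $\La$. These pairs are $(A_{2r-1},A_{r-1}\times A_{r-1})$, $(D_{2r},A_{2r-1})$, $(D_n,D_{n-1})$ and $(E_7,E_6)$. For every other pair, the lowest orbit of a subgroup $W_K$ of type $A_{2r-1}$, $D_{2r}$ or $D_5$ is of tube type with the same $r$ and $c$. For the rest of this subsection the pair is of tube type. Then
\begin{equation}\label{eq:antipode}
 \delta(-\la,\mu)=r-\delta(\la,\mu).
\end{equation}
The homomorphism in the next lemma is well known \cite{Boe85}. We include a proof which also gives its degree.

\begin{Lemma}\label{lem:top}
The space $E^r_{h_r}(o,\omega)$ is non-zero, and its elements have type $(r,0)$. Consequently $h=h_r$ for every simply laced Hermitian pair.
\end{Lemma}
\begin{proof}
There is $z\in\La$ such that $2z$ is a sum of $r$ orthogonal simple roots. In Bourbaki's numbering the sums for the four types are $\al_1+\al_3+\dots+\al_{2r-1}$; the same, possibly with $\al_{2r}$ as last term; $\al_{n-1}+\al_n$; and $\al_2+\al_5+\al_7$. By \eqref{eq:peirce} we get $\ell(o)=|\Phi(o,\omega)|=r+2h_r$. Also $\ell(-z)+\ell(z)=\ell(o)$ and $\ell(-z)-\ell(z)=r$. So $\ell(z)=h_r$.

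Fix $\mu=z$ and lower $\la$ from $z$ to $-z$ by these $r$ simple roots. At each step Lemma \ref{lem:rec}(b) applies with $\la.s\not\le\mu.s$. Hence $E^r_0(-z,z)\ne0$.

Next let $y\in\La$ and $y.s<y$. By \eqref{eq:antipode} we have $\delta(-(y.s),y)=r-1$. So Lemma \ref{lem:rec}(b) and Proposition \ref{prop:hermbound} give a surjection $E^r_e(-y,y)\to E^r_{e-1}(-(y.s),y.s)$. Going up from $z$ to $\omega$ in $h_r$ steps proves the first assertion. The last assertion follows from Proposition \ref{prop:hermbound} and Lemma \ref{lem:levi}.
\end{proof}

\subsubsection*{Truncated BGG complexes}

The BGG resolution of the trivial module has the term $\bigoplus_{\ell(\mu)=t}M(\mu)\sh t$ in degree $-t$. Its components along the covering relations of $\La$ are non-zero \cite{Le}. An upper set $U\subset\La$ defines a subcomplex $B_U$. It is an iterated extension of the objects $\Delta(\mu)(0,-\ell(\mu))$ with $\mu\in U$. If $U$ is an upper set, then so is $U\cup U.s$.

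\begin{Def}
An upper set $U$ is \emph{good} if there is a chain $\omega=z_0>z_1>\dots>z_m$ with $z_{i+1}=z_i.s_i$ and $-z_m\not\le z_m$, such that $z_{i+1}\in U_i$ for all $i$. Here $U_0=U$ and $U_{i+1}=U_i\cup U_i.s_i$.
\end{Def}

\begin{Lemma}\label{lem:good}
If $U$ is good, then $\Hom_\D(\Delta(o),B_U(r,e))=0$ for all $e$.
\end{Lemma}
\begin{proof}
First let $V$ be an $s$-stable upper set. Filter $B_V$ by the values of $\ell(\mu)+\ell(\mu.s)$. The subquotients are sums of shifted Verma modules with $\mu.s=\mu$, and of cones of non-zero maps $M(\mu)\sh1\to M(\mu.s)$ with $\mu<\mu.s$. Translation onto the wall does not kill $L(\mu)$ in the second case. It therefore turns such a map into a non-zero endomorphism of a Verma module, which is invertible. Hence $\theta_sB_V=0$ and $C_sB_V\cong B_V$.

Write $H(z,U)=\Hom_\D(\Delta(-z),B_U(r,e))$. Let $z$ and $z.s=z-\al$ lie in an upper set $U$, and put $V=U\cup U.s$. An element of $V\setminus U$ has the form $\mu-\al$ with $\mu\in U$, $\mu\ne z$ and $(\mu,\al)=(z,\al)=1$. Thus
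\[
 \delta(z,\mu-\al)=\delta(z,\mu)+1\ge2,\qquad\text{so}\qquad\delta(-z,\mu-\al)\le r-2 .
\]
By Proposition \ref{prop:hermbound}, there are no morphisms from $\Delta(-z)$ to $(B_V/B_U)(r,e)$, nor to its shift by $[-1]$. Applying $C_s$ we get
\[
 H(z,U)\cong H(z,V)\cong H(z.s,V).
\]
For good $U$ this yields $H(\omega,U)\cong H(z_m,U_m)$. Only $\mu=z_m$ satisfies $\delta(-z_m,\mu)=r$, and $-z_m\not\le z_m$. So the last space is zero.
\end{proof}

\subsubsection*{A ladder of weights}

Let $r\ge2$. In the Appendix we fix, for each pair of tube type, a root $\gamma\in\Phi(o,\omega)$ of height $q_r$ such that $\{\mu\mid\mu\ge\omega-\gamma\}$ is good. All elements $\mu\neq\omega$ of this set have $\delta(\omega,\mu)=(\omega,\omega-\mu)=1$.

For $2\le j\le r$ let $K_j$ be a connected set of simple roots such that the orbit $\Omega_j=W_{K_j}o$ is of tube type with rank $j$ and the same $c$. For $j<r$ it has type $A_{2j-1}$, $D_{2j}$, or $D_6\subset E_7$. Let $\omega^{(j)}$ be the largest element of $\Omega_j$, and $U^{(j)}\subset\Omega_j$ the chosen good set.

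We define weights $y_r=\omega,y_{r-1},\dots,y_1$ with $\delta(o,y_j)=j$. Suppose that $y_j$ is given and $j\ge2$. It is conjugate to $\omega^{(j)}$ under the stabilizer of $o$, and $\omega^{(j)}$ is antidominant for this stabilizer. So we can pass from $\omega^{(j)}$ to $y_j$ by simple reflections which fix $o$ and raise the weight at each step. Let $w_j$ be their product, and put
\[
 S_{j,t}=\{w_j\mu\mid\mu\in U^{(j)},\ \ell(\mu)-\ell(\omega^{(j)})=t\}\qquad(0\le t\le q_j).
\]
Then $S_{j,0}=\{y_j\}$. The set $S_{j,q_j}$ has a single element, which we call $y_{j-1}$.

\begin{Lemma}\label{lem:ladder}
Let $2\le j\le r$.
\begin{enumerate}
\item[(a)] There is an iterated extension $B_j$ of the objects $\Delta(x)(0,-t)$, $x\in S_{j,t}$, with first term $\Delta(y_j)$, such that $\Hom_\D(\Delta(o),B_j(j,h_j))=0$.
\item[(b)] Classes from $S_{j,p}$ to $S_{j,t}$ have defect at most $p-t$.
\item[(c)] For $t\ge1$, classes from $o$ to $S_{j,t}$ have defect at most $j-1+2h_{j-1}$. Equality forces $f=j-1$ and $e=h_{j-1}$.
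\item[(d)] Let $j<i\le r$, $1\le p\le q_j$ and $0\le t<q_i$. Put $e_0=h_i-h_j+p-t-1$. If $e_0>0$, classes from $S_{j,p}$ to $S_{i,t}$ have defect less than $i-j+2e_0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Consider one of the reflections $s_\al$ making up $w_j$. Let $\Omega$ and $y$ be the images of $\Omega_j$ and $\omega^{(j)}$ before this step. Then $\Omega$ is stable under $x\mapsto o+y-x$, and $(o+y,\al)=-1$. Hence $(x,\al)\le0$ for all $x\in\Omega$. In particular $\al$ is not the image of a root of $K_j$, so $w_j$ keeps the positive roots of $K_j$ positive.

By \eqref{eq:shuffle}, the functor of Lemma \ref{lem:levi}, suitably shifted and followed by the functors $C_{s_\al}$, sends $\Delta'(\mu)$ to $\Delta(w_j\mu)$ for all $\mu\in\Omega_j$. It is fully faithful and preserves $f$ and $e$. Let $B_j$ be the image of $B_{U^{(j)}}$. Then (a) is Lemma \ref{lem:good}, and (b) says that there are no negative extensions in $\D'$. Part (c) is Proposition \ref{prop:hermbound}, since $\delta(o,x)=j-1$ for $x\in S_{j,t}$ with $t\geq1$.

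For (d), take $x\in S_{j,p}$ and $y\in S_{i,t}$. Suppose first that $\delta(x,y)\le i-j$. We have $e_0>h_{i-j}$: this is clear for $i-j=1$, and otherwise $e_0\ge h_{i-1}-h_j>h_{i-j}$. So Proposition \ref{prop:hermbound} gives the claim. In the remaining case we check in the Appendix that
\begin{equation}\label{eq:check}
 \delta(x,y)=i-j+1\qquad\text{and}\qquad t-p-\negr(x,y)\le c(j-1)(i-j)-2 .
\end{equation}
Since $h_i-h_j-h_{i-j+1}=c(j-1)(i-j)$, this means $h_{i-j+1}-\negr(x,y)\le e_0-1$. So the defect is at most $i-j+1+2(e_0-1)$.
\end{proof}

\subsection{The Borel case}

In this subsection $\p=\bo$ and $\g$ is arbitrary.

\begin{Lemma}\label{lem:borel}
All classes of type $(f,0)$, $(0,k)$ or $(1,1)$ have excess zero.
\end{Lemma}
\begin{proof}
Put $L=\ell(\la)-\ell(\mu)$. A non-zero homomorphism $M(\la)\to M(\mu)$ is unique up to a scalar \cite[Theorem 4.2]{Hu}. It is a composition of $L$ embeddings of degree one. This settles type $(f,0)$. The Koszul self-duality of $\cO_0$ \cite[\S3.11]{BGS} sends Verma modules to Verma modules, preserves $L$, and exchanges the types $(f,k)$ and $(k,f)$. This settles type $(0,k)$.

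Let $\la<\mu$. By \cite{EbS}, the space of classes of type $(f,k)$ is isomorphic to the part of weight $L+k-f$ in $H^{L+k}_c(R)$, where $R\subset G/B$ is the open Richardson variety of the pair. The two extremal Pl\"ucker coordinates belonging to $\la$ and $\mu$ vanish nowhere on $R$. Their quotient $R\to\C^*$ is homogeneous of some degree $N\ne0$ for the cocharacter $2\rho^\vee$. Let $F$ be its fibre over $1$, and let $\Gamma$ be the group of $|N|$th roots of unity. Then $R\cong(\C^*\times F)/\Gamma$, and so
\[
 H_c^*(R)\cong H_c^*(\C^*)\otimes H^*_c(F)^\Gamma .
\]
The first factor has one class in degree $1$ and weight $0$, and one in degree $2$ and weight $2$. A non-zero class of type $(1,1)$ is therefore accompanied by one of type $(0,2)$ or $(2,0)$. By the first part, $L=2$.
\end{proof}

The upper bound in the next proposition starts from Kazhdan--Lusztig combinatorics, as do the estimates in \cite{KM}. The lower bound composes elementary homomorphisms in the sense of Matumoto \cite{Mat}.

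\begin{Prop}\label{prop:size}
For $\g=\gl_n$ we have
\[
 \frac{n^2}4-2n^{3/2}\le h\le\frac{n^2+n}4-\frac{\sqrt2}3\,n^{3/2}.
\]
In the types $B_n$, $C_n$ and $D_n$ we have $h=\frac12\ell(w_0)-O(n^{3/2})$.
\end{Prop}
\begin{proof}
\emph{Upper bounds.} Clearly $2h\le\ell(w_0)$. For $\gl_n$, take a non-zero class of type $(f,k)$ and excess $e$ from $\la_0.x$ to $\la_0.y$. By (F1) there is $z\in W$ such that $L(\la_0.z)\sh f$ occurs in $M(\la_0.y)$ and $\Ext^k(M(\la_0.x),L(\la_0.z))\ne0$. The Kazhdan--Lusztig theorem \cite[\S3.11]{BGS} gives
\[
 f\ge\ell(z)-\ell(y)-2\deg P_{y,z},\qquad k\ge\ell(x)-\ell(z)-2\deg P_{w_0x,w_0z}.
\]
We have $\deg P_{y,z}\le\deg P_{1,z}$ by monotonicity \cite{Ir}, and $2\deg P_{1,z}\le\ell(z)-\mathbf a(z)$ for Lusztig's function $\mathbf a$ \cite{Lu}. Hence
\[
 2e\le\ell(w_0)-\mathbf a(z)-\mathbf a(w_0z).
\]
In the symmetric group, $\mathbf a(z)+\mathbf a(w_0z)$ is the sum of $i+j-2$ over the boxes $(i,j)$ of the Robinson--Schensted shape of $z$. Adding $n$ gives the integral of $\xi+\eta$ over this diagram, viewed as a region of area $n$ in the quadrant $\xi,\eta\geq0$. Among all such regions the triangle $\xi+\eta\le\sqrt{2n}$ has the smallest integral, namely $(2n)^{3/2}/3$. This proves the upper bound.

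\emph{Lower bounds.} Let $p$ be the largest integer with $p^2\le n$, required to be odd in types $B$, $C$ and even in type $D$. We may assume $p\geq4$. By Lemma \ref{lem:levi} it is enough to bound $h$ for the algebra $\g'$ of the same series with $n$ replaced by $p^2$. Let $w_0'$ be its longest element. Then $\ell(w_0)-\ell(w_0')=O(n^{3/2})$.

Let $\mathfrak q\subset\g'$ have Levi component $\gl_p^{\oplus p}$, and let $x$ be the longest element of $W^{\mathfrak q}$. Then $\ell(x)=\ell(w_0')-p\binom p2$. The element $x$ is a product, with lengths adding up, of $\binom p2$ factors in type $A$ and of $p^2$ factors otherwise. Each factor exchanges two neighbouring blocks, or reverses and negates the last block. Two consecutive partial products are the extreme elements of an orbit as in Lemma \ref{lem:levi}. The block of this orbit is that of a pair of tube type and rank at most $p$; in type $A$ the rank is $p$. So Lemma \ref{lem:top} gives a non-zero homomorphism of degree at most $p$ between the two parabolic Verma modules.

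All these modules are induced from characters. They are free of rank one over the enveloping algebra of the opposite nilradical, which is a domain. So the homomorphisms are injective. Their composition $M^{\mathfrak q}(\la_0.x)\to M^{\mathfrak q}(\la_0)\sh{-f}$ is non-zero, with $f\le p^3$, and with $f=p\binom p2$ in type $A$.

Now $M^{\mathfrak q}(\la_0.x)$ is a quotient of the ordinary Verma module $M(\la_0.x)$. The BGG resolution for the Levi component induces a resolution of $M^{\mathfrak q}(\la_0)$, with $M(\la_0.v)\sh{\ell(v)}$ in degree $-\ell(v)$ for $v\in W_{\mathfrak q}$. So for some $v$ there is a non-zero class of type $(f,\ell(v))$ from $M(\la_0.x)$ to $M(\la_0.v)$. Therefore
\[
 2h\ge\ell(x)-f-2\ell(v)\ge\ell(w_0')-f-3p\binom p2 .
\]
This settles types $B$, $C$, $D$. In type $A$ it gives $h\ge p^4/4-p^3$, and $p^4\ge(\sqrt n-1)^4\ge n^2-4n^{3/2}$.
\end{proof}

\part{$A_\infty$-structure}

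\section{Minimal models}\label{sec:models}

Let $P_\bullet$ be a graded projective resolution of $M$. A \emph{minimal model} is a strictly unital $A_\infty$-structure on $E$ with $m_1=0$, together with a quasi-isomorphism to $\Hom(P_\bullet,P_\bullet)$ lifting the identity of $E$. Both are taken over the idempotents $\mathrm{id}_{M(\la)}$. The model is \emph{graded} if both preserve the internal degree. Homotopy transfer with homogeneous choices produces a graded model. The multiplications satisfy the Stasheff identities
\begin{equation}\label{eq:stasheff}
 \sum\pm\, m_{i+1+j}\big(a_1,\dots,a_i,m_l(a_{i+1},\dots,a_{i+l}),a_{i+l+1},\dots,a_{i+l+j}\big)=0 .
\end{equation}

The map $m_l$ has cohomological degree $2-l$. So in any model, $m_l(a_1,\dots,a_l)$ has defect
\begin{equation}\label{eq:defect}
 d=d(a_1)+\dots+d(a_l)+l-2 .
\end{equation}
In a graded model $k-f$ is additive, and the value has excess
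\begin{equation}\label{eq:exc}
 e=e(a_1)+\dots+e(a_l)+l-2 .
\end{equation}

We use the description of the derived category by twisted complexes \cite[\S7]{Ke}, \cite[Chapter 7]{LH}. Fix a model and extend the $m_l$ to matrices with entries in $E$. An iterated extension $X$ of shifted Verma modules is represented by the sum of these modules and a strictly triangular matrix $u$ of degree one with $\sum\pm m_l(u,\dots,u)=0$. The morphisms from shifts of a Verma module to $X$ form the cohomology of the complex of row vectors $a$ with differential
\begin{equation}\label{eq:diff}
 a\mapsto\sum_l\pm\, m_l(a,u,\dots,u).
\end{equation}
Morphisms from $X$ to a shifted Verma module are represented in the same way by column vectors $b$. The composition of the two is
\begin{equation}\label{eq:comp}
 \sum_l\pm\, m_l(a,u,\dots,u,b).
\end{equation}
For a graded model all this holds in $\D$, with homogeneous entries. For an arbitrary model it holds after forgetting the internal grading.

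\section{The $A_\infty$-structure on $\Ext(\bigoplus M(\la),\bigoplus M(\la))$}\label{sec:main}

\subsection{Arbitrary parabolic subalgebras}

\begin{Theorem}[Vanishing Theorem for all parabolics]\label{thm:general}
For all $\g$ and $\p$, every graded minimal model satisfies $m_l=0$ for $l>h+2$, and $h+2\le(\kappa+3)/2$. If $\g=\gl_{m+n}$ and the first or last Levi block of $\p$ is $\gl_m$, then $m_l=0$ for $l>(n^2+3)/2$.
\end{Theorem}
\begin{proof}
By Proposition \ref{prop:excess} and \eqref{eq:exc}, the values of $m_l$ have excess at least $l-2$. This gives the first assertion, and the same proposition bounds $h$.

For the last assertion let $\gl_m$ be the last block; the other case is symmetric. Let $x$ be shortest in its double coset. Then $x$ and $x^{-1}$ are increasing on $\{n+1,\dots,n+m\}$. So every inversion $i<j$, $x(i)>x(j)$ has $i\le n$ and $x(j)\le n$. Hence $\kappa\le n^2$.
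\end{proof}

\subsection{The ordinary category $\cO$}

\begin{Theorem}[Exact bound for category $\cO$]\label{thm:borel}
Let $\g$ be arbitrary and $\p=\bo$. In every graded minimal model and for every $e\geq0$, the space $E_e$ is spanned by the values of $m_{e+2}$ on classes of excess zero. In particular
\[
 m_l\ne0\quad\Longleftrightarrow\quad2\le l\le h+2 .
\]
For classical $\g$ the size of $h$ is given by Proposition \ref{prop:size}.
\end{Theorem}
\begin{proof}
Let $\varphi$ have type $(f,k)$ and excess $e$. Factor it through a module $X$ as in Theorem \ref{thm:factor}. In the given model, represent $X$ by a twisted complex with matrix $u$, and the two morphisms by $a$ and $b$. All Verma modules in $X$ are unshifted. So the entries of $a$, $u$ and $b$ have the types $(0,k)$, $(1,1)$ and $(f,0)$. By Lemma \ref{lem:borel} they all lie in $E_0$.

By \eqref{eq:exc}, the term with $m_l$ in \eqref{eq:comp} has excess $l-2$. Hence
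\[
 \varphi=\pm\, m_{e+2}(a,u,\dots,u,b).
\]
This proves the first assertion. Proposition \ref{prop:excess} gives $E_e\ne0$ for $0\le e\le h$. Together with Theorem \ref{thm:general} this proves the second.
\end{proof}

\subsection{Hermitian symmetric pairs}

\begin{Theorem}[Exact bound for Hermitian symmetric pairs]\label{thm:herm}
For an irreducible Hermitian symmetric pair, $h+2$ is the number listed in the introduction. Every graded minimal model has $m_l=0$ for $l>h+2$. Every minimal model, graded or not, has $m_{h+2}\ne0$.
\end{Theorem}
\begin{proof}
By Lemma \ref{lem:top} and Theorem \ref{thm:general}, only the last assertion remains. It is clear for $r=1$, so let $r\ge2$. We work inside the subcategory of tube type given by Lemma \ref{lem:levi}, and use the notation of Section \ref{sec:herm}. Fix any minimal model.

\emph{Step 1: one rung of the ladder.} Let $2\le j\le r$ and $0\neq\tau_j\in E^j_{h_j}(o,y_j)$. Represent $B_j$ by a twisted complex. Its entries from $S_{j,p}$ to $S_{j,t}$ have defect $2(p-t)-1$. Defects are non-negative, so by Lemma \ref{lem:ladder}(b) the entries vanish unless $p=t+1$. Thus the twisted complex consists of matrices $g^j_t$ from $S_{j,t}$ to $S_{j,t-1}$. They have defect one, and
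\begin{equation}\label{eq:gg}
 m_l(g^j_t,g^j_{t-1},\dots,g^j_{t-l+1})=0\qquad\text{for all }l\geq2.
\end{equation}

By Lemma \ref{lem:ladder}(a), the vector whose only entry is $\tau_j$ is the image of some vector $\xi$ under \eqref{eq:diff}. The entries of $\xi$ at $S_{j,t}$ have defect $j+2h_j+1-2t$. The entry at $t=0$ does not contribute. By Lemma \ref{lem:ladder}(c) the entries at $1\le t<q_j$ vanish, and the entry $\tau_{j-1}$ at $t=q_j$ lies in $E^{j-1}_{h_{j-1}}(o,y_{j-1})$. Therefore
\begin{equation}\label{eq:rung}
 \tau_j=\pm\, m_{q_j+1}(\tau_{j-1},g^j_{q_j},\dots,g^j_1).
\end{equation}
Starting from a non-zero $\tau_r$, which exists by Lemma \ref{lem:top}, we obtain $\tau_{r-1},\dots,\tau_1$. The class $\tau_1$ has defect one.

\emph{Step 2: joining the rungs.} Define sequences $\mathbf w_i$ of matrices as follows. Put $\mathbf w_2=(\tau_1,g^2_{q_2},\dots,g^2_1)$. For $i\ge3$ form
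\[
 \mathbf w_i'=(\mathbf w_{i-1},g^i_{q_i},\dots,g^i_1).
\]
Obtain $\mathbf w_i$ from $\mathbf w'_i$ by replacing the neighbours $g^{i-1}_1$ and $g^i_{q_i}$ with their product. We call such a product a \emph{merged} entry. Merged entries have defect two and all other entries have defect one. The sequence $\mathbf w_i$ has $h_i+2$ entries. We claim that
\begin{equation}\label{eq:word}
 \tau_i=\pm\, m_{h_i+2}(\mathbf w_i).
\end{equation}
For $i=r$ this proves the theorem.

For $i=2$ the claim is \eqref{eq:rung}. For $i\ge3$ apply \eqref{eq:stasheff} to $\mathbf w_i'$. The inner multiplication is applied to a proper segment of $l\ge2$ entries. If $v$ of them are merged, its value has defect $2l+v-2$ by \eqref{eq:defect}. Apart from the segment $\mathbf w_{i-1}$ there are three kinds of segments.
\begin{enumerate}
\item The segment goes from $S_{j,p}$ to $S_{j,t}$ for a single $j$. Its value is zero by \eqref{eq:gg}.
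\item The segment goes from $o$ to $S_{j,t}$ with $1\le t<q_j$. For $j<i$ we have $l=h_j+2-t$ and $v=j-2$. So the defect is $j+2(h_j-t)\ge j+2h_{j-1}$. For $j=i$ one product is not merged, and the defect is larger by one. The value is zero by Lemma \ref{lem:ladder}(c).
\item The segment goes from $S_{j,p}$ to $S_{j',t}$ with $j<j'\le i$, $p\ge1$ and $t<q_{j'}$. Put $e_0=h_{j'}-h_j+p-t-1$. For $j'<i$ we have $l=e_0+1$ and $v=j'-j$, so the defect is $j'-j+2e_0$. For $j'=i$ we have $l=e_0+2$ and $v=j'-j-1$, so it is larger by one. By Lemma \ref{lem:ladder}(d) the value is zero unless $e_0=0$. This leaves only the segment $(g^{i-1}_1,g^i_{q_i})$.
\end{enumerate}
So just two terms of \eqref{eq:stasheff} remain:
\[
 m_{q_i+1}\big(m_{h_{i-1}+2}(\mathbf w_{i-1}),g^i_{q_i},\dots,g^i_1\big)=\pm\, m_{h_i+2}(\mathbf w_i).
\]
By induction and \eqref{eq:rung}, the left-hand side is $\pm\tau_i$. This proves \eqref{eq:word}.
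\end{proof}

\section{What remains open}

For a general parabolic subalgebra Theorem \ref{thm:factor} still holds, but Lemma \ref{lem:borel} does not. Already for $\gl_2\oplus\gl_2\subset\gl_4$ there is a homomorphism of excess one. In the Hermitian case we replaced that lemma by Lemma \ref{lem:ladder}, and we know no substitute in general.

\begin{Question}
Is $m_{h+2}\ne0$ in every graded minimal model, for every parabolic subalgebra?
\end{Question}

We also do not know whether $m_{h+2}\neq0$ holds for $\p=\bo$ in models which are not graded. For $\gl_n$, Proposition \ref{prop:size} gives the order of $n^2/4-h$, but no closed formula for $h$.

\appendix
\section{Computations for Section \ref{sec:herm}}

For each pair of tube type with $r\geq2$ we give the root $\gamma$, show that $U=\{\mu\mid\mu\ge\omega-\gamma\}$ is good, and check \eqref{eq:check}. Throughout, $x\in S_{j,p}$ and $y\in S_{i,t}$ are as in Lemma \ref{lem:ladder}(d). The case $e_0=0$, which is excluded there, is the case $i=j+1$, $p=1$, $t=q_i-1$. The inequality in \eqref{eq:check} is automatic for $t<p$. For a set $I$ we write $\eps_I=\sum_{a\in I}\eps_a$. To identify the sets $S_{j,t}$ we use that $w_j$ keeps the positive roots of $K_j$ positive.

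In the three classical cases $U$ is a chain. To see that it is good, we follow this chain down to $z=\omega-\gamma$. It is then enough to name a coordinate which is negative on $z$ and non-negative on all positive roots.

\subsection*{The pair $(D_n,D_{n-1})$}

Take the simple roots $\eps_1+\eps_2$ and $\eps_{a+1}-\eps_a$, and $\omega=\eps_n$. Let $\gamma=\eps_n+\eps_1$, of height $n-1$. Then $z=-\eps_1$, and $2z=(\eps_2-\eps_1)-(\eps_1+\eps_2)$. So the coefficient of the simple root $\eps_1+\eps_2$ is the required coordinate. Since $r=2$, there is nothing to check in \eqref{eq:check}.

\subsection*{The pair $(A_{2r-1},A_{r-1}\times A_{r-1})$}

Take orthonormal vectors $\eps_a,\eta_a$ for $1\le a\le r$. The simple roots are $\eps_1+\eta_1$, $\eps_{a+1}-\eps_a$ and $\eta_{a+1}-\eta_a$, and $\omega=\frac12\sum(\eps_a+\eta_a)$. Let $\gamma=\eps_r+\eta_1$. The $\eps_r$-coordinate shows that $U$ is good. We find
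\[
 y_j=o+\eps_{[1,j]}+\eta_{[r-j+1,r]},\qquad S_{j,t}=\{y_j-\eps_t-\eta_{r-j+1}\}\quad(t\ge1).
\]
For $t=0$ we have $\delta(x,y)=i-j+1$ and $t<p$. For $t\ge1$ we have
\[
 y-x=\eps_{[j+1,i]}+\eps_p-\eps_t+\eta_{[r-i+2,r-j+1]}.
\]
So $\delta(x,y)=i-j+1$ if $t\le j$ and $t\ne p$, and $\delta(x,y)=i-j$ otherwise. Let $p<t\le j$. Then the negative root $\eps_p-\eps_t$ lies in $\Phi(x,y)$. Hence
\[
 t-p-\negr(x,y)\le j-2=c(j-1)-1,
\]
with equality only for $p=1$ and $t=j$. This gives \eqref{eq:check} for $i-j\ge2$. For $i=j+1$ the case of equality is the excluded one.

\subsection*{The pair $(D_{2r},A_{2r-1})$}

Take the simple roots $\eps_1+\eps_2$ and $\eps_{a+1}-\eps_a$, and $\omega=\frac12\eps_{[1,2r]}$. Let $\gamma=\eps_1+\eps_{2r}$. The $\eps_{2r}$-coordinate shows that $U$ is good. We find
\[
 y_j=o+\eps_{[r-j+1,r+j]},\qquad S_{j,t}=\{y_j-\eps_{r-j+1}-\eps_{r-j+1+t}\}\quad(t\ge1).
\]
The case $t=0$ is as before. For $t\ge1$ put $t'=t-(i-j)$. Then
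\[
 y-x=\eps_{[r-i+2,r-j+1]}+\eps_{[r+j+1,r+i]}+\eps_{r-j+1+p}-\eps_{r-j+1+t'} .
\]
So $\delta(x,y)=i-j+1$ if $1\le t'\le2j-1$ and $t'\ne p$, and $\delta(x,y)=i-j$ otherwise. In the first case $\eps_a-\eps_{r-j+1+t'}$ is a negative root of $\Phi(x,y)$ for the $i-j$ values $a\in[r-i+2,r-j+1]$. If $t'<p$, this gives $t-p-\negr(x,y)\le-1$, which is enough. If $p<t'$, the value $a=r-j+1+p$ gives one more negative root. Then
\[
 t-p-\negr(x,y)\le t'-p-1\le2j-3=c(j-1)-1,
\]
with equality only for $p=1$ and $t'=2j-1$. We conclude as before.

\subsection*{The pair $(E_7,E_6)$}

Let $\eps_1,\dots,\eps_8$ be the projections of the standard basis of $\mathbb R^8$ to the hyperplane of coordinate sum zero. The simple roots are $\eps_{a+1}-\eps_a$ for $1\le a\le6$, and $\eps_{\{1,2,3,8\}}$. The positive roots are $\eps_a-\eps_b$ for $a>b$, and $\eps_I$ for $|I|=4$ and $8\in I$. The $56$ weights are $ab=\eps_a+\eps_b$ and $\ov{ab}=-\eps_a-\eps_b$, with $\omega=87$. For two-element sets $I$ and $J$ we have
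\[
 \delta(\eps_I,\eps_J)=2-|I\cap J|,\qquad\delta(\eps_I,-\eps_J)=1+|I\cap J| .
\]
For $a,b\le7$ the lengths are $\ell(8a)=7-a$, $\ell(\ov{ab})=a+b+2$ and $\ell(ab)=25-a-b$.

Let $\gamma=\eps_{\{3,4,7,8\}}$, of height $9$. Then $y_2=\ov{34}$ and
\[
 U=\{87,86,\dots,81\}\cup\{\ov{ab}\mid a<b\le4\}.
\]
Consider the chain
\[
 87>86>85>84>83>82>81>\ov{23}>\ov{24}>\ov{34}>\ov{35}>\ov{45}>67 .
\]
Its first nine steps stay in $U$. They use, among others and in this order, the reflections in $\eps_5-\eps_4$, $\eps_4-\eps_3$ and $\eps_{\{1,2,3,8\}}$. These add $\ov{35}$, $\ov{45}$ and $67$ to the enlarged set. The eighth coordinate is negative on $67$ and non-negative on the positive roots. So $U$ is good.

It remains to treat $j=2$ and $i=3$. The set $w_2\Omega_2$ consists of the twelve weights $x$ with $o+y_2-x\in\La$. By increasing length they are
\[
 \ov{34},\ \ov{37},\ \ov{47},\ 56,\ 26,\ \{16,25\},\ 15,\ 12,\ \ov{38},\ \ov{48},\ \ov{78}.
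\]
So for $p=1,\dots,5$ the weight $x$ is $\ov{37}$, $\ov{47}$, $56$, $26$, and one of $16$ and $25$. None of these has its negative in $U$. Hence $\delta(x,y)\le2$ for all $y\in U$.

We must show that $t-p-\negr(x,y)\le2$ when $\delta(x,y)=2$, where $t=\ell(y)$. The table lists all pairs with $\delta(x,y)=2$ and $t-p\ge3$, except the excluded pair $(\ov{37},\ov{24})$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|ccc|c|cc|c}
 x&\ov{37}&\ov{37}&\ov{37}&\ov{47}&\ov{47}&\ov{47}&56&26&26&25\\
 y&83&\ov{12}&\ov{14}&\ov{12}&\ov{13}&\ov{23}&81&\ov{23}&\ov{24}&\ov{24}\\\hline
 t-p&3&4&6&3&4&5&3&3&4&3\\
 \negr(x,y)&3&3&4&3&3&3&2&2&2&2
\end{array}
\]
The last row is read off as follows.
\begin{itemize}
\item Let $y-x=\eps_I-\eps_J$ with disjoint two-element sets $I$ and $J$. Then $\Phi(x,y)$ consists of the four roots $\eps_a-\eps_b$ with $a\in I$, $b\in J$, and the six roots $\eps_{I'}$ with $I\subset I'$ and $I'\cap J=\varnothing$.
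\item Let $y-x=\pm(\eps_a+\eps_I)$ with $a\in I$ and $|I|=3$. Then $\Phi(x,y)$ consists of the roots $\pm(\eps_a-\eps_b)$ and $\pm\eps_{I\cup\{b\}}$ for $b\notin I$, with the same sign.
\end{itemize}
In every column $t-p-\negr(x,y)\le2$. This completes the proof of \eqref{eq:check}.

\end{document}
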